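# A short proof that rectangularity and paramonotonicity coincide for linear relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauschke, Wang and Yao proved that six conditions, among them rectangularity and paramonotonicity, are equivalent for a maximally monotone linear relation on a reflexive space, provided its domain and the range of its symmetric part are closed. We give a short proof from the definitions that uses only the Hahn–Banach and closed graph theorems. We then show that reflexivity can be dropped and that closedness of the domain cannot. The latter answers a question of the same authors.

## 1. The theorem and its background

Let $X$ be a real Banach space. A *linear relation* $A\colon X\rightrightarrows X^*$ is a set-valued map whose graph $\operatorname{gra}A$ is a linear subspace of $X\times X^*$. It is *monotone* if $\langle a,a^*\rangle\ge0$ on its graph. It is *maximally monotone* if, in addition, its graph contains every pair $(x,x^*)$ such that $\langle a-x,a^*-x^*\rangle\ge0$ for all $(a,a^*)\in\operatorname{gra}A$.

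The *adjoint* $A^*\colon X\rightrightarrows X^*$ is defined by
$$x^*\in A^*x\iff \langle a,x^*\rangle=\langle x,a^*\rangle\ \text{ for all }(a,a^*)\in\operatorname{gra}A .$$
For reflexive $X$ this is the usual adjoint. In general it is the relation denoted $A^*|_X$ in [1]. The *symmetric part* of $A$ is $A_+=\frac12A+\frac12A^*$, and $\ker A=\{x:0\in Ax\}$.

A monotone relation $A$ is *paramonotone* if $x^*\in Ax$, $y^*\in Ay$ and $\langle x-y,x^*-y^*\rangle=0$ together imply $y^*\in Ax$ and $x^*\in Ay$. It is *rectangular* if
$$F_A(x,y^*):=\sup_{(a,a^*)\in\operatorname{gra}A}\big(\langle x,a^*\rangle+\langle a,y^*\rangle-\langle a,a^*\rangle\big)<\infty$$
for all $x\in\operatorname{dom}A$ and $y^*\in\operatorname{ran}A$.

**Theorem 1** (Bauschke–Wang–Yao [1, Theorem 4.7]). *Let $X$ be reflexive, and let $A\colon X\rightrightarrows X^*$ be a maximally monotone linear relation such that $\operatorname{dom}A$ and $\operatorname{ran}A_+$ are closed. The following are equivalent:*

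- (i) *$A$ is rectangular;*
- (ii) $\overline{\operatorname{ran}A}=\operatorname{ran}A_+$;
- (iii) $\ker A_+=\ker A$;
- (iv) *$A$ is paramonotone;*
- (v) *$A^*$ is paramonotone;*
- (vi) *$A^*$ is rectangular.*

### Previous work

The matrix case goes back to Iusem [2] and to Bauschke, Borwein and Wang [3]. Edwards [4] quotes (i)⇔(iv) in Hilbert space and obtains (i)⇒(iv) under different hypotheses. The only proof of the whole theorem that I know is the original one. It treats $A_+$ as a subdifferential and applies convex analysis. Besides six preparatory results proved in [1], it uses:

- the identity $\operatorname{dom}A^*=\operatorname{dom}A$, the monotonicity of $A^*$, and the representation of $A_+$ as the subdifferential of the lower semicontinuous hull of a quadratic function [5];
- the identities $\ker A=\ker A^*$ and $\overline{\operatorname{ran}A}=\overline{\operatorname{ran}A^*}$ [6];
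- Fenchel conjugation and the Brøndsted–Rockafellar theorem;
- the maximal monotonicity and the paramonotonicity of subdifferentials;
- the identity $(A_+)^*=A_+$, by way of a result that [7] derives from the Brézis–Browder theorem.

### What is new

Section 2 proves Theorem 1 without assuming any of these results. The idea is to restrict all functionals to $\operatorname{dom}A$. This turns $A$, $A^*$ and $A_+$ into a bounded operator, its transpose and their average. Completing one square then replaces all the convex analysis, and the statements about $A^*$ follow by symmetry.

Sections 3 and 4 are supplements, not needed for Theorem 1. Theorem 2 removes reflexivity and the closure bar in (ii). Theorem 3 shows that the closed-domain hypothesis is not superfluous, a question left open in [1, Remark 4.8]. To my knowledge both are new.

Several elementary ingredients are known, and I reprove them where they occur. The identity $A0=(\operatorname{dom}A)^\perp$ is in [6]. The automatic continuity of everywhere defined monotone linear maps is classical; see [8]. In Hilbert space, passing from a relation to a single-valued operator by orthogonal projection is standard; see [4, Section 4]. Our computation of $F_A$ is an elementary form of the conjugate formula used in [1, 3].

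## 2. Proof of Theorem 1

We use the following remark several times.

**(Q)** *On a real vector space, a linear function $\ell$ that is bounded above by a quadratic form $p$ is zero.*

Indeed, $\lambda\ell(a)\le\lambda^2p(a)$ for all real $\lambda$ forces $\ell(a)=0$.

### Step 1. Restrict to the domain

Let $D=\operatorname{dom}A$, a Banach space, and let $D^\perp\subseteq X^*$ be its annihilator. By maximality, $u\in A0$ if and only if $\langle a,u\rangle\le\langle a,a^*\rangle$ for all $(a,a^*)\in\operatorname{gra}A$. By (Q) and monotonicity, this says that $A0=D^\perp$.

For $x\in D$, the set $Ax$ is a coset of $A0$. It therefore consists of all extensions in $X^*$ of a single functional $Tx\in D^*$. The map $T\colon D\to D^*$ is linear, and
$$q(x):=\langle x,Tx\rangle\ge0\qquad(x\in D).$$

If $x_n\to0$ and $Tx_n\to f$, then $0\le q(a-x_n)\to q(a)-\langle a,f\rangle$ for each $a\in D$, so $f=0$ by (Q). Thus $T$ is bounded by the closed graph theorem. We may therefore define $T',S\colon D\to D^*$ by
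$$\langle a,T'x\rangle=\langle x,Ta\rangle,\qquad S=\tfrac12(T+T').$$

Testing the definition of $A^*$ on the pairs $(0,u)$ with $u\in D^\perp$ shows that $\operatorname{dom}A^*\subseteq D$, because $D$ is closed. For $x\in D$, that definition says exactly that $x^*|_D=T'x$. Extensions exist by Hahn–Banach, so:

> The relations $A$, $A^*$, $A_+$ have domain $D$. Their values at $x$ are the sets of all extensions in $X^*$ of $Tx$, $T'x$, $Sx$, respectively.

In particular, they have the same kernels as $T$, $T'$, $S$. All three are monotone, since $T$, $T'$, $S$ share the quadratic form $q$.

### Step 2. Complete the square

For $a,z\in D$,
$$2\langle a,Sz\rangle-q(a)=q(z)-q(z-a)\le q(z).\tag{1}$$
By (1) and (Q), $q(z)=0$ implies $Sz=0$. The converse is trivial. If one of $Tz$, $T'z$ vanishes, then $q(z)=0$, so $Tz+T'z=0$ and both vanish. Hence
$$\ker T=\ker T'\subseteq\ker S=\{z\in D:q(z)=0\}.\tag{2}$$
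Thus (iii) says precisely that $q(z)=0$ implies $Tz=0$.

### Step 3. The equivalences

**(iii)⇔(iv).** Let $x^*\in Ax$ and $y^*\in Ay$. Then $\langle x-y,x^*-y^*\rangle=q(x-y)$, while each of $y^*\in Ax$ and $x^*\in Ay$ means $T(x-y)=0$. So (iv) also says that $q(z)=0$ implies $Tz=0$.

**(i)⇒(iii).** Let $q(z)=0$ and $x\in D$. Taking $a=\lambda z$ in the definition of $F_A$ gives $\lambda\langle x,Tz\rangle\le F_A(x,0)<\infty$ for all real $\lambda$. Hence $Tz=0$.

**(iii)⇒(ii).** Both $\operatorname{ran}A$ and $\operatorname{ran}A_+$ contain $D^\perp$, so their annihilators in $X$ lie in $D$. By Step 1 these annihilators are $\ker T'$ and $\ker S$, which coincide by (2) and (iii). Since $X$ is reflexive, Hahn–Banach shows that the two ranges have the same closure. As $\operatorname{ran}A_+$ is closed, (ii) follows.

**(ii)⇒(i).** Let $x,y\in D$ and $y^*\in Ay$. Restricting (ii) to $D$ gives $\operatorname{ran}T\subseteq\operatorname{ran}S$. Hence $T'x+Ty=2Sx+T(y-x)$ equals $2Sz$ for some $z\in D$. By (1),
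$$F_A(x,y^*)=\sup_{a\in D}\big(\langle a,T'x+Ty\rangle-q(a)\big)\le q(z)<\infty .$$

**(v) and (vi).** The four arguments above use the relations only through their description in Step 1, so they remain valid with $T$ and $T'$ exchanged. The exchange replaces $A$ by $A^*$. It leaves $q$, $S$ and $A_+$ unchanged, and by (2) it leaves condition (iii) unchanged. Hence (v) and (vi) are each equivalent to (iii). ∎

## 3. Reflexivity is not needed

**Theorem 2.** *Theorem 1 holds in every real Banach space, with $A^*$ as defined in Section 1. Moreover, when the six conditions hold,*
$$\operatorname{ran}A=\operatorname{ran}A^*=\operatorname{ran}A_+=(\ker A)^\perp.\tag{3}$$

We use the open mapping theorem and the Lax–Milgram lemma. The latter states that if $b$ is a bounded bilinear form on a real Hilbert space and $b(x,x)\ge\delta\|x\|^2$ for some $\delta>0$, then every bounded linear functional equals $b(x,\cdot)$ for some $x$.

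*Proof.* Reflexivity was used only in (iii)⇒(ii) and its counterpart for $A^*$. It therefore suffices to derive (3) from (iii). Put $N=\ker S$.

The restriction map $R\colon X^*\to D^*$ is bounded and onto, hence open. Since $\operatorname{ran}A_+=R^{-1}(\operatorname{ran}S)$, the set
$$D^*\setminus\operatorname{ran}S=R(X^*\setminus\operatorname{ran}A_+)$$
is open. So $S$ has closed range, and the open mapping theorem gives $c>0$ such that $\operatorname{dist}(x,N)\le c\|Sx\|$ on $D$.

The Cauchy–Schwarz inequality for the nonnegative symmetric form $\langle a,Sx\rangle$ gives $\|Sx\|^2\le\|S\|\,q(x)$. Also $q(x)=q(x-n)\le\|S\|\,\|x-n\|^2$ for all $n\in N$. Therefore
$$\operatorname{dist}(x,N)^2\le c^2\|S\|\,q(x),\qquad q(x)\le\|S\|\operatorname{dist}(x,N)^2 .$$
Thus $H=D/N$ is a Hilbert space under the inner product $\langle a,Sx\rangle$, and its norm $\sqrt q$ is equivalent to the quotient norm.

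Assume (iii), so that $N=\ker A$, and let $L$ be any of $T$, $T'$, $S$. By (2), both $L$ and its transpose vanish on $N$. Hence $b(x,a)=\langle a,Lx\rangle$ defines a bounded bilinear form on $H$ with $b(x,x)=q(x)$. By Lax–Milgram, $\operatorname{ran}L$ consists exactly of the functionals in $D^*$ that vanish on $N$. Applying $R^{-1}$ gives (3). ∎

## 4. Closedness of the domain is needed

**Theorem 3.** *On a real Hilbert space there is a maximally monotone linear relation $A$, with $\operatorname{ran}A_+$ closed, for which* (iii), (iv), (v) *hold and* (i), (ii), (vi) *fail.*

The example exploits the fact that $\operatorname{dom}A\cap\operatorname{dom}A^*$ can be smaller than $\operatorname{dom}A$. Arlinskii and Tretter [9] study this phenomenon in general.

*Proof.* Let $X=L^2(-1,1)$, identified with its dual. Let $e$ and $f$ be the indicator functions of $(0,1)$ and $(-1,0)$; they are orthonormal. Define bounded operators
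$$(Pu)(t)=|t|\,u(t),\qquad Ku=\langle u,e\rangle f-\langle u,f\rangle e,\qquad C=P+K .$$
Then $C^*=P-K$, and $\langle Cu,u\rangle=\langle C^*u,u\rangle=\langle Pu,u\rangle>0$ for $u\ne0$. Let $A=C^{-1}$. By the definition of the adjoint,
$$\operatorname{gra}A=\{(Cu,u):u\in X\},\qquad \operatorname{gra}A^*=\{(C^*u,u):u\in X\}.$$
The strict positivity shows that $A$ and $A^*$ are monotone and paramonotone. So (iv) and (v) hold.

*Maximality.* Suppose that $\langle Cu-x,u-v\rangle\ge0$ for all $u$. Putting $u=v+h$ gives $\langle x-Cv,h\rangle\le\langle Ch,h\rangle$ for all $h$. By (Q), $x=Cv$, so $(x,v)\in\operatorname{gra}A$.

*The symmetric part.* The equation $Cu=C^*v$ reads $K(u+v)=P(v-u)$. Since $1/|t|$ is not square integrable on either side of $0$, we have $\operatorname{span}\{e,f\}\cap\operatorname{ran}P=\{0\}$. As $P$ is injective, the equation holds exactly when $u=v$ and $Ku=0$. Therefore
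$$\operatorname{gra}A_+=\{(Pu,u):u\in\{e,f\}^\perp\}.$$
So $\operatorname{ran}A_+=\{e,f\}^\perp$ is closed, and $\ker A_+=\{0\}=\ker A$, which is (iii). Condition (ii) fails because $\operatorname{ran}A=X$.

*Failure of rectangularity.* Let $u_n(t)=1/t$ on $(1/n,1)$ and $u_n(t)=0$ elsewhere. Then
$$\langle Pu_n,u_n\rangle=\log n,\qquad \langle Cu_n,f\rangle=\log n,\qquad\langle C^*u_n,f\rangle=-\log n .$$
Testing with the graph points $(Cu_n,u_n)$ and $(C^*u_n,u_n)$ gives
$$F_A(0,2f)\ge\log n,\qquad F_{A^*}(0,-2f)\ge\log n$$
for every $n$. Both relations have range $X$ and contain $0$ in their domains. Hence (i) and (vi) fail. ∎

Closedness of $\operatorname{ran}A_+$ cannot be dropped either [1, Remark 4.8]. Of the three topological hypotheses in Theorem 1, reflexivity is therefore the only one that can be omitted.
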